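\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\epsilon}
\newcommand{\GN}{\Gamma_0^{(2)}(N)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[First negative eigenvalue and the Das--Kohnen bound]
{On the first negative Hecke eigenvalue and the Das--Kohnen bound for Siegel cusp forms of degree $2$}
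\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two quantitative theorems of Paul and Saha on Siegel cusp forms of degree $2$, weight $k$ and level $N$. First, we bound the least prime at which an eigenform outside the generalized Maass subspace has a negative Hecke eigenvalue. The proof uses no Rankin--Selberg convolution and no lower bound for an $L$-value. It gives $k^{4+\eps}$ in place of $k^{5+\eps}$, and one further step gives $k^{2+\eps}$. One family of forms of weight at most $2$ has to be left out, as we show by an example. Secondly, we prove the bound $a(T)\ll_{F,\eps}(\det T)^{\frac{k-1}{2}+\eps}$ for forms in the generalized Maass subspace, without Bessel models and with no restriction on $T$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k,N\ge1$, and let $\GN$ consist of the matrices in $\Sp_4(\Z)$ whose lower left block is divisible by $N$. We write $S_k(\GN)$ for its space of cusp forms of weight $k$, and expand an element of this space as
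$$
F(Z)=\sum_{T}a(T)e^{2\pi i\tr(TZ)},
$$
with $T$ running over the positive definite half-integral matrices of size $2$. By an \emph{eigenform} we mean a non-zero $F$ with $T(m)F=\eta(m)F$ for all $m$ coprime to $N$. The \emph{generalized Maass subspace} $S_k^*(\GN)$ is spanned by the eigenforms of classical Saito--Kurokawa type; see Section \ref{s:arthur}.

Paul and Saha \cite{PS22} proved a quantitative theorem on each of the following questions.
\begin{itemize}
\item For an eigenform outside $S_k^*(\GN)$, how large is the least prime $p$ with $\eta(p)<0$?
\item For a form inside $S_k^*(\GN)$, how large can $a(T)$ be?
\end{itemize}
Our main purpose is to give a simpler proof of the first theorem. We also give a simpler proof of the second, which can be read independently. Both arguments yield more than the original statements.

\subsection{Main result on Hecke eigenvalues}
Call an eigenform \emph{exceptional} if it is of Howe--Piatetski-Shapiro type and one of its two quadratic characters is trivial (Section \ref{s:arthur}). This can happen only when $k\le2$.

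\begin{thm}\label{t:sign}
Let $F\in S_k(\GN)$ be an eigenform which is not exceptional and not in $S_k^*(\GN)$. When $k=2$ and $F$ is not CAP, suppose that the Ramanujan conjecture holds for $F$. Then for every $\eps>0$ there is a prime $p\nmid N$ with $\eta(p)<0$ and
$$
p\ll_\eps N^Ck^{4+\eps},
$$
where $C$ is an absolute constant.
\end{thm}

Theorem 1.1.1 of \cite{PS22} has the exponent $5+\eps$, also with polynomial dependence on $N$. Exceptional forms are not mentioned in that statement, but its proof \cite[Proposition 3.3.1]{PS22} takes both characters to be non-trivial. The exclusion is necessary: an exceptional form has $\eta(p)\ge0$ for every $p\nmid N$, and Proposition \ref{p:example} exhibits one. Thus Theorem \ref{t:sign} covers every form in the original statement that has a negative eigenvalue at some good prime.

As noted in \cite{PS22}, a general theorem of Cho and Kim \cite{CK21} gives the exponent $7+\eps$. For $N=1$, Kohnen and Sengupta \cite{KS07} had found an integer $n\ll k^2\log^{20}k$, not necessarily prime, with $\eta(n)<0$. In Proposition \ref{p:two} we add a short step to our proof and reach $N^Ck^{2+\eps}$ for primes.

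\subsection{Main result on Fourier coefficients}
The following bound was conjectured for $N=1$ by Das and Kohnen.

\begin{thm}\label{t:DK}
Let $F\in S_k^*(\GN)$ and $\eps>0$. Then for all $T$ we have
$$
|a(T)|\ll_{F,\eps}(\det T)^{\frac{k-1}{2}+\eps}.
$$
\end{thm}

In \cite[Theorem 1.2.2]{PS22} this is proved when $\gcd(4\det T,N)$ is squarefree. We do not reprove the refinement \cite[Theorem 5.1.6]{PS22}, which rests on subconvexity, or the qualitative results of that paper on infinitely many sign changes.

\subsection{Methods}
Let $b(n)$ be the coefficients of the spinor $L$-function of $F$. If $b(p)\ge0$ for all small $p$, then the convexity bound shows that $\sum_{n\le X}|b(n)|n^{-1/2}$ is small. We share this step with \cite{CK21,PS22}, which follow a method of Jin. The real task is to show that the sum cannot be so small. In those papers this is done with the Rankin--Selberg square, here of degree $16$. One then needs its functional equation, its conductor, its convexity bound, and a lower bound of Siegel type for its residue at $s=1$. Yoshida lifts, for which the pole is double, require separate treatment.

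We replace all of this by Lemma \ref{l:lower}, which is proved by integrating the functional equation of the spinor $L$-function over a segment of the critical line. Lower bounds of this kind for a fixed $L$-function are due to Kaczorowski and Perelli \cite{KP05}. The integration is a device of Soundararajan \cite{Sou05}, applied to such bounds by Raghunathan \cite{Rag21}. Our observation is that a crude version, using only the second derivative test, is uniform in the conductor and settles the sign change problem. The same argument applies to the CAP forms.

The proof of the coefficient bound in \cite{PS22} for general $N$ identifies the local components of $F$, estimates their Bessel functions, and appeals to central $L$-values. We instead show by a norm computation that $F$ satisfies the Maass relations away from $N$. This reduces the problem to the classical bound in half-integral weight. At the primes dividing $N$ we need only the decay of matrix coefficients on $\Sp_4(\Q_p)$, a tool used at good primes by Duke, Howe and Li \cite{DHL92}.

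Section \ref{s:prelim} collects the background. Theorem \ref{t:sign} is proved in Sections \ref{s:nonCAP} and \ref{s:CAP}, and Theorem \ref{t:DK} in Section \ref{s:DK}.

\subsection{Notation}
The letter $\eps$ stands for a small positive number, not always the same, on which implied constants may depend. In Sections \ref{s:prelim} and \ref{s:sign} any other dependence is indicated. We put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. A superscript $N$ on an $L$-function removes the Euler factors at $p\mid N$, and $\sum^\flat$ is a sum over squarefree integers coprime to $N$. We abbreviate $\left(\begin{smallmatrix}n&r/2\\r/2&m\end{smallmatrix}\right)$ to $(n,r,m)$ and call $\gcd(n,r,m)$ its content. Coefficients at non-integral indices are zero.

\section{Preliminaries}\label{s:prelim}

\subsection{Arthur packets}\label{s:arthur}
Let $F\in S_k(\GN)$ be an eigenform, and let $\pi$ be an irreducible constituent of the cuspidal representation of $\PGSp_4(\A)$ that it generates. For $p\nmid N$, the $p$-th coefficient of the spinor $L$-function $L(s,\pi)$ is the real number $\lambda(p)=\eta(p)p^{3/2-k}$.

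We use Arthur's classification \cite{Art13}, as made explicit by Schmidt \cite{Sch18,Sch20}. Its compatibility with the local correspondence of \cite{GT11} is in \cite{CG15}; see also \cite{Wei92} for weight one. Exactly one of the following holds, and all the data are unramified outside $N$.
\begin{itemize}
\item[(T)] \emph{General or Yoshida type.} Here $k\ge2$, and $\pi$ lifts at every place to a self-dual representation of $\GL_4(\A)$ which is cuspidal or a sum of two unitary cuspidal representations of $\GL_2(\A)$.
\item[(P)] \emph{Saito--Kurokawa type.} Here $L^N(s,\pi)=L^N(s,f)L^N(s+\frac12,\chi)L^N(s-\frac12,\chi)$, where $f$ is a cuspidal newform of weight $2k-2$ and $\chi^2=1$. The type is \emph{classical} if $\chi=1$.
\item[(Q)] \emph{Soudry type.} Here $k\le2$ and $L^N(s,\pi)=L^N(s+\frac12,f)L^N(s-\frac12,f)$, where $f$ is a self-dual dihedral cuspidal newform of weight $1$. On each inertia group, the parameter of $\pi_p$ is two copies of that of $f$ \cite[Table 3]{Sch20}.
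\item[(B)] \emph{Howe--Piatetski-Shapiro type.} Here $k\le2$ and $L^N(s,\pi)=\prod_{i=1,2}L^N(s+\frac12,\chi_i)L^N(s-\frac12,\chi_i)$, where $\chi_1\ne\chi_2$ and $\chi_i^2=1$.
\end{itemize}
The last three types are the CAP forms. The Ramanujan conjecture says that in type (T) the Satake parameters at $p\nmid N$ have modulus $1$. For $k\ge3$ it is a theorem of Weissauer \cite{Wei09}.

\subsection{Conductors and the convexity bound}
We call
$$
L(s)=\sum_{n\ge1}b(n)n^{-s}=\prod_p\prod_{j=1}^d(1-\alpha_{p,j}p^{-s})^{-1},\qquad 1\le d\le4,\quad b(n)\in\R,
$$
\emph{admissible} if it has the following two properties.
\begin{enumerate}
\item We have $|\alpha_{p,j}|\le1$ for $p\nmid N$, and $|\alpha_{p,j}|\le p^{1/2}$ for $p\mid N$.
\item For some $q\ge1$ and real $\mu_j\ge0$ with $\mu_1\le1$, the function $\Lambda(s)=q^{s/2}\prod_j\Gamma_\R(s+\mu_j)L(s)$ is entire of order one and satisfies $\Lambda(s)=\pm\Lambda(1-s)$.
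\end{enumerate}
Put $Q(T)=q\prod_j(T+\mu_j)$ and $Q=Q(1)$. Since $L(1+\eps+it)\ll N^\eps$, the Phragm\'en--Lindel\"of principle gives the convexity bound \cite[Section 5.2]{IK04}
\begin{equation}\label{e:convex}
L(\tfrac12+\eps+it)\ll N^\eps Q^{1/4+\eps}(1+|t|)^2.
\end{equation}

If $F$ has type (T) and satisfies the Ramanujan conjecture, then $L(s,\pi)$ is admissible, by the Godement--Jacquet functional equation and the Jacquet--Shalika bound for $\GL_n$. Here $q$ is the conductor $q(\pi)$, and by \cite{Sch17}
\begin{equation}\label{e:mu}
(\mu_j)=(\tfrac12,\ \tfrac32,\ k-\tfrac32,\ k-\tfrac12),\qquad Q\ll q(\pi)k^2.
\end{equation}

The next lemma serves only to express our bound in terms of $N$ rather than $q(\pi)$. The statement, and the idea of using formal degrees, are from \cite[Lemma 2.4.1]{PS22}. We include a proof, which avoids conductors of pairs.

\begin{lem}\label{l:cond}
We have $q(\pi)\le N^{C_1}$ for an absolute constant $C_1$.
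\end{lem}

\begin{proof}
Let $p^n\,\|\,N$ with $n\ge1$, so that $\pi_p$ has a vector fixed by the principal congruence subgroup $K(p^n)$. Let $\phi$ be its parameter, with values in $\Sp_4(\C)$, and let $I^v$ be the ramification groups in the upper numbering. It suffices to show that $\phi$ is trivial on $I^v$ for some $v\ll n$, since its conductor exponent is then at most $4(v+1)$.

Suppose $\pi_p$ occurs in a representation induced from a supercuspidal $\sigma$ of a proper Levi subgroup $M$. By the Iwasawa decomposition, $\sigma$ has a vector fixed by $M\cap K(p^n)$. The group $M$ is a product of copies of $\GL_1$ and $\GL_2$, for which the local correspondence preserves depth. On inertia $\phi$ agrees with the parameter of $\sigma$ \cite[Table A.7]{RS07}, so $v=n$ will do.

Suppose $\pi_p$ is supercuspidal. Let $\rho=\mathrm{Sym}^2\phi$ have conductor exponent $a$, and give $\PGSp_4(\Z_p)$ volume $1$. The formal degree formula of Gan and Ichino \cite{GI14} and Schur orthogonality give
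$$
p^{a/2}\left|\frac{L(1,\rho)}{L(0,\rho)}\right|\asymp\deg\pi_p\le[\GSp_4(\Z_p):K(p^n)]\le p^{16n}.
$$
Each of the at most ten inverse roots of $L(s,\rho)$ either has modulus at most $p^{-1/2}$, or equals $\xi(p)$ for an unramified character $\xi\subset\rho$. As $\phi$ is discrete, $\xi\ne1$. As $\xi$ twists one symplectic summand of $\phi$ into another, $\xi^4=1$. Hence $|L(1,\rho)/L(0,\rho)|\gg1$ and $a\ll n$.

Let $E/\Q_p$ be the finite extension cut out by the restriction of $\rho$ to the Weil group, and $e$ its ramification index. Since $\rho$ is trivial on $I^{a+1}$, the Herbrand function of $E/\Q_p$ has slope $e$ beyond $a+1$, and so $I^{a+4}\subset I_E^{3e}$. On the Weil group of $E$, the parameter $\phi$ is a character with values $\pm1$. This character is trivial on $I_E^{3e}$, because $1+p^3\mathcal O_E$ consists of squares. Thus $v=a+4$ will do.
\end{proof}

\section{The first negative Hecke eigenvalue at a prime}\label{s:sign}

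\subsection{Admissible $L$-functions and non-CAP forms}\label{s:nonCAP}
Let $L(s)$ be admissible. We bound
$$
A(X)=\sum_{n\le X}\frac{|b(n)|}{\sqrt n}
$$
from below and from above. Fix a smooth $w:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Its Mellin transform $\widehat w(z)$ decays rapidly in vertical strips, and its only pole is a simple one at $z=0$, of residue $1$.

\begin{lem}\label{l:lower}
There is an absolute constant $C_0\ge2$ such that $A(X)\gg T^{1/2}$ whenever $T\ge1$ and $X\ge C_0Q(T)$.
\end{lem}

\begin{proof}
For $|t|\le2T$ put
$$
P(t)=\sum_n\frac{b(n)}{n^{1/2+it}}\,w\Big(\frac nX\Big)=\frac1{2\pi i}\int_{(2)}L(\tfrac12+it+z)\,\widehat w(z)X^z\,dz.
$$
The functional equation, the identity $\Gamma(x+2)=x(x+1)\Gamma(x)$ and the bound $|L(\frac52-iu)|\le\zeta(2)^4$ show that $L(-\frac32+iu)\ll Q(1+|u|)^2$. Moving the contour to $\Re z=-2$ therefore gives $P(t)=L(\frac12+it)+O(Q(T)^2/X^2)$. Choose $C_0$ so that this error is at most $\frac14$. The functional equation on the critical line then yields
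\begin{equation}\label{e:fe}
\big|P(t)\mp e^{i\theta(t)}P(-t)\big|\le\tfrac12,\qquad
\theta(t)=-t\log\frac q{\pi^d}-2\sum_j\Im\log\Gamma\Big(\frac14+\frac{\mu_j+it}2\Big).
\end{equation}
From $(\log\Gamma)''(z)=\sum_{m\ge0}(z+m)^{-2}$ we obtain
$$
-\theta''(t)=\sum_j\sum_{m\ge0}\frac{4t\,x_{j,m}}{(x_{j,m}^2+t^2)^2},\qquad x_{j,m}=\tfrac12+\mu_j+2m.
$$
For $t\in[T,2T]$ every term is positive, and those with $j=1$ and $T\le m\le2T$ contribute $\gg1/T$. By the second derivative test \cite[Lemma 4.4]{Tit86}, we have $\int_T^{2T}e^{i\theta(t)}n^{it}dt\ll T^{1/2}$ uniformly in $n$. Also $\int_T^{2T}n^{-it}dt\ll1$ for $n\ge2$. Hence
$$
\int_T^{2T}P(t)\,dt=T+O(A(X)),\qquad\int_T^{2T}e^{i\theta(t)}P(-t)\,dt\ll T^{1/2}A(X).
$$
Integrating \eqref{e:fe} over $[T,2T]$ now gives $T/2\ll T^{1/2}A(X)$.
\end{proof}

\begin{lem}\label{l:upper}
Let $X\ge1$. If $b(p)\ge0$ for all primes $p\le2X$ with $p\nmid N$, then $A(X)\ll(NQX)^\eps Q^{1/4}$.
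\end{lem}

\begin{proof}
Put $S(x)=\sum^\flat_{n\le x}|b(n)|n^{-1/2}$. Separating from each $n$ the primes with $p\mid N$ or $p^2\mid n$, we find for all $x\ge1$ that
\begin{equation}\label{e:AS}
A(x)\le S(x)\,x^\eps\prod_{p\mid N}(1-p^{-\eps})^{-4}\prod_{p\nmid N}\big(1+O(p^{-1-2\eps})\big)\ll(Nx)^\eps S(x).
\end{equation}
Next write $\sum^\flat b(n)n^{-s}=L(s)H(s)$. For $\Re s\ge\frac12+\eps$, the Euler factors of $H$ are $1+O(p^{-1-2\eps})$ at $p\nmid N$, and have modulus at most $16$ at $p\mid N$. So $H$ is holomorphic and $O(N^\eps)$ there. By hypothesis, every term of $\sum^\flat b(n)n^{-1/2}w(n/2X)$ is non-negative, so this sum is at least $S(X)$. Mellin inversion gives, for any $B>0$,
\begin{equation}\label{e:SL}
S(X)\ll_B(NX)^\eps\int_\R|L(\tfrac12+\eps+it)|\,(1+|t|)^{-B}dt.
\end{equation}
It remains to insert \eqref{e:convex}.
\end{proof}

\begin{prop}\label{p:main}
Let $L(s)$ be admissible and $\mu=\max_j\mu_j$. There is a prime $p\nmid N$ with $b(p)<0$ and
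$$
p\ll(NQ)^\eps\,q\,(\mu+Q^{1/2})^4.
$$
\end{prop}

\begin{proof}
Let $\delta>0$ and $R\ge(NQ)^\delta$. Put $T=R(\mu+Q^{1/2})$ and $X=16C_0qT^4$, so that $X\ge C_0Q(T)$. If no prime $p\le2X$ with $p\nmid N$ has $b(p)<0$, the two lemmas give
$$
R^{1/2}Q^{1/4}\le T^{1/2}\ll A(X)\ll(NQX)^\eps Q^{1/4}.
$$
Since $NQX\ll R^{O_\delta(1)}$, a small enough $\eps$ yields $R\ll_\delta1$. This is false for $R=c_\delta(NQ)^\delta$ with $c_\delta$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign} for non-CAP forms]
Apply the proposition to $L(s,\pi)$. By \eqref{e:mu}, it provides a prime $p\nmid N$ with $\lambda(p)<0$ and $p\ll N^\eps q(\pi)^{3+\eps}k^{4+\eps}$. Lemma \ref{l:cond} completes the proof.
\end{proof}

\subsection{CAP forms}\label{s:CAP}

\begin{proof}[Proof of Theorem \ref{t:sign} for CAP forms]
Write $y_p=p^{1/2}+p^{-1/2}>2$, and let $\lambda_f(p)\in[-2,2]$ be the normalized eigenvalue of $f$. Choose $L(s)$ as follows.
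$$
\begin{array}{c|c|c}
\text{type}&\lambda(p)&L(s)\\ \hline
\mathrm{(P)}&\lambda_f(p)+y_p\chi(p)&L(s,\chi)\\
\mathrm{(Q)}&y_p\lambda_f(p)&L(s,f)\\
\mathrm{(B)}&y_p(\chi_1(p)+\chi_2(p))&L(s,\chi_1)L(s,\chi_2)
\end{array}
$$
Our hypotheses say that the characters in the table are non-trivial. So $L(s)$ is admissible, with all $\mu_j\in\{0,1\}$. Its conductor is $\ll N^{O(1)}$, because the characters have conductor dividing $8N$ and in type (Q) the level of $f$ is at most $q(\pi)$. In every row $b(p)<0$ implies $\lambda(p)<0$. Proposition \ref{p:main} gives such a prime with $p\ll N^{O(1)}$.
\end{proof}

\subsection{Complements}
Neither result of this subsection is needed for Theorem \ref{t:sign}. The first comes from noticing that the hypothesis of Lemma \ref{l:upper} itself improves the convexity bound.

\begin{prop}\label{p:two}
In Proposition \ref{p:main} one can take $p\ll N^\eps Q^{1+\eps}$. Hence Theorem \ref{t:sign} holds with $k^{2+\eps}$ in place of $k^{4+\eps}$.
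\end{prop}

\begin{proof}
Let $\delta>0$, and allow implied constants to depend on $\delta$. Let $T\ge(NQ)^\delta$, $X=C_0QT^4$ and $Y=X^{1/2}$. Suppose that $b(p)\ge0$ for all $p\le2X$ with $p\nmid N$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK04} gives, with $B=3+1/\delta$,
$$
L(\tfrac12+\eps+it)\ll(1+|t|)^{2B}\sum_n\frac{|b(n)|}{n^{1/2-\eps}}\Big(1+\frac n{\sqrt Q}\Big)^{-B}\ll(1+|t|)^{2B}X^\eps A(Y),
$$
since the terms with $n>Y$ add up to $O(XT^{-2B})=O(1)$. By \eqref{e:SL} and \eqref{e:AS} we get $S(X)\ll(NX)^\eps S(Y)$. On the other hand, expanding the square and removing the greatest common divisor,
$$
S(Y)^2\le\sideset{}{^\flat}\sum_{g\le Y}\frac{b(g)^2}g\ \sideset{}{^\flat}\sum_{n\le X}\frac{\tau(n)|b(n)|}{\sqrt n}\ll X^\eps S(X),
$$
where $\tau$ is the divisor function. Therefore $S(Y)$, $S(X)$ and $A(X)$ are all $O((NX)^\eps)$. Lemma \ref{l:lower} now forces $T\ll1$, which is false for $T=c_\delta(NQ)^\delta$ with $c_\delta$ large.
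\end{proof}

The second result shows that exceptional forms exist.

\begin{prop}\label{p:example}
Let $\chi$ be the non-trivial character modulo $4$. There is an exceptional eigenform in $S_2(\Gamma_0^{(2)}(64))$ with $\eta(p)=(p+1)(1+\chi(p))\ge0$ for all odd primes $p$.
\end{prop}

\begin{proof}
By the transformation law for theta series \cite{AM75,AK79},
$$
\Theta(Z)=\sum_{X\in M_2(\Z)}\chi(\det X)\det(X)\,e^{2\pi i\tr(X^tXZ)}
$$
is a cusp form of weight $2$, level $4\cdot4^2$ and character $\chi\cdot\chi=1$. Its coefficients, and those of $T(p)\Theta$, vanish unless $\det T=m^2$ with $m\in\Z$. Such a $T$, of content $c$, is $c$ times the Gram matrix of two coprime Gaussian integers $u,v$. The solutions of $X^tX=T$ correspond to the pairs $(\alpha u,\alpha v)$ with $\alpha\in\Z[i]$ of norm $c$, and to their conjugates. Thus $a(T)=2m\chi(m)r(c)$, where $r(c)=4\sum_{d\mid c}\chi(d)$. In particular $\Theta\ne0$.

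Let $p$ be odd. The $T$-th coefficient of $T(p)\Theta$ is $a(pT)+p\,a(T/p)+\sum_Da(D^tTD/p)$, where $D$ runs over bases of the $p+1$ sublattices of index $p$ in $\Z^2$. If $n_i$ of the matrices $D^tTD$ have content $p^ic$, this equals
$$
2m\chi(m)\Big[\chi(p)\big(p\,r(pc)+r(c/p)\big)+n_0r(c/p)+n_1r(c)+n_2r(pc)\Big].
$$
Counting the isotropic lines of $T/c$ modulo $p$ gives $(n_0,n_1,n_2)=(p-\chi(p),1+\chi(p),0)$ if $p\nmid\det(T/c)$. Otherwise $p^2\mid\det(T/c)$, and the triple is $(p,0,1)$. Since $r(pc)+\chi(p)r(c/p)=(1+\chi(p))r(c)$, the bracket is $(p+1)(1+\chi(p))r(c)$ in both cases.

So any eigenform component of $\Theta$ has the stated eigenvalues. It is CAP, because $\lambda(5)=2y_5$ violates the strict Jacquet--Shalika bound for type (T). It is not of classical Saito--Kurokawa type, because $\eta(3)=0$. By Theorem \ref{t:sign} it is exceptional.
\end{proof}

\section{Fourier coefficients in the generalized Maass subspace}\label{s:DK}

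Write $\Gamma=\GN$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\GSp_4(\Q)$ with similitude $\nu>0$, put $(F|g)(Z)=\nu^k\det(CZ+D)^{-k}F(gZ)$. Scalars act trivially, and each $g$ preserves the Petersson product normalized by volume.

\subsection{Maass relations away from the level}
For the relation \eqref{e:maassp} below as a characterization of lifts, see Heim \cite{Hei16}. The sums $G_1,G_2$ in the proof are the level raising operators of Roberts and Schmidt \cite{RS07}, who observed that they agree on Saito--Kurokawa lifts. Maass relations were derived from Bessel models in \cite{PSS17,Mar21}.

\begin{lem}\label{l:maass}
Let $F\in S_k^*(\Gamma)$, and define $c(4n-r^2)=a(n,r,1)$. If $\gcd(m,N)=1$, then
\begin{equation}\label{e:maass}
a(n,r,m)=\sum_{d\mid\gcd(n,r,m)}d^{k-1}c\Big(\frac{4nm-r^2}{d^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $c$ is well defined because $a(T)$ is $\SL_2(\Z)$-invariant. We may assume that $F$ is an eigenform of norm $1$. Fix $p\nmid N$, and let $x,y$ be the sums of the two inverse pairs of Satake parameters, with $y=p^{1/2}+p^{-1/2}$. For $g$ in a Hecke double coset, $\langle F|g,F\rangle$ is the eigenvalue of that double coset divided by its degree. By the standard formulas for these \cite{AZ95,RS07}, its values for the elementary divisors $(1,1,p,p)$ and $(1,p,p,p^2)$ are respectively
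$$
\omega_1=\frac{p^{3/2}(x+y)}{(p+1)(p^2+1)},\qquad\omega_2=\frac{p^2xy+p^2-1}{p(p+1)(p^2+1)}.
$$
Substituting the value of $y$ gives $1+p\omega_2=(p+1)\omega_1$.

For $2\times2$ matrices of equal determinant, let $\alpha\times\beta\in\GSp_4$ act by $\alpha$ on the coordinates $1,3$ and by $\beta$ on the coordinates $2,4$. Let $\alpha$ run over $\delta=\diag(p,1)$ and the matrices $\left(\begin{smallmatrix}1&b\\0&p\end{smallmatrix}\right)$ with $0\le b<p$. Put $g_\alpha=\alpha\times\delta$ and $h_\alpha=1_2\times p^{-1}\alpha\delta$. Writing $F(\tau,z,\tau')$ for $F\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$, we have
\begin{align*}
G_1&:=\sum_\alpha F|g_\alpha=p^kF(p\tau,pz,p\tau')+\sum_bF\big(\tfrac{\tau+b}p,z,p\tau'\big),\\
G_2&:=\sum_\alpha F|h_\alpha=p^kF(\tau,pz,p^2\tau')+\sum_bF\big(\tau,z,\tau'+\tfrac bp\big).
\end{align*}
Each $g_\alpha h_\beta^{-1}=\alpha\times p\beta^{-1}$ lies in the first double coset. For $\alpha\ne\beta$, both $pg_\alpha g_\beta^{-1}$ and $ph_\alpha h_\beta^{-1}$ lie in the second. Therefore
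$$
\|G_1-G_2\|^2=2(p+1)\big(1+p\omega_2-(p+1)\omega_1\big)=0.
$$
Comparing the coefficients at $(n,r,mp)$, we obtain
\begin{equation}\label{e:maassp}
a(np,r,m)+p^{k-1}a(\tfrac np,\tfrac rp,m)=a(n,r,mp)+p^{k-1}a(n,\tfrac rp,\tfrac mp).
\end{equation}
The right side of \eqref{e:maass} also satisfies \eqref{e:maassp}. Indeed, a divisor $d$ prime to $p$ is counted once on each side if $d\mid\gcd(n,r,m)$. A multiple $d$ of $p$ is counted on each side once for each of $\gcd(np,r,m)$ and $\gcd(n,r,mp)$ that it divides. Now \eqref{e:maass} follows by induction on $m$.
\end{proof}

\begin{lem}\label{l:coprime}
If $F\in S_k^*(\Gamma)$ and the content of $T$ is coprime to $N$, then
$$
|a(T)|\ll_{k,N,\eps}\|F\|\,(\det T)^{\frac{k-1}2+\eps}.
$$
\end{lem}

\begin{proof}
The space has finite dimension, so it is enough to treat a fixed $F$. The $c(D)$ are the coefficients of a Jacobi cusp form of index $1$. They vanish for odd $k$, and for even $k$ they are the coefficients of a cusp form of weight $k-\frac12$ and level $4N$ \cite{EZ85,MR00}. Hence
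$$
c(D)\ll_{F,\eps}D^{\frac{k-1}2+\eps}\qquad\text{for all }D\ge1.
$$
This is the classical estimate that comes from bounding Sali\'e sums individually. For a statement covering all $D$ and weight $\frac32$, see \cite[Theorem 1]{Wai18}; the unary theta series omitted there satisfy the estimate trivially.

The form $T$ properly represents an integer coprime to $N$, so it is $\SL_2(\Z)$-equivalent to some $(n,r,m)$ with $\gcd(m,N)=1$. The sum \eqref{e:maass} has $O((\det T)^\eps)$ terms, each of size $O_F((\det T)^{\frac{k-1}2+\eps})$.
\end{proof}

\subsection{Primes dividing the level}
For $L\mid N^\infty$ put $U(L)F=\sum_Ta(LT)e^{2\pi i\tr(TZ)}$. These operators act on $S_k(\Gamma)$ and commute with the Hecke operators away from $N$, so they preserve $S_k^*(\Gamma)$.

\begin{lem}\label{l:U}
The operator norm of $U(L)$ on $S_k(\Gamma)$ is $O_{k,N,\eps}(L^{k-1+\eps})$.
\end{lem}

\begin{proof}
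By finite-dimensionality, it suffices to show for $p\mid N$ that each eigenvalue $u$ of $U(p)$ has $|u|\le p^{k-1}$. Let $G$ be a corresponding eigenvector of norm $1$. We have $U(L)G=L^{k-3}\sum_BG|\left(\begin{smallmatrix}1_2&B\\0&L1_2\end{smallmatrix}\right)$, where $B$ runs over the $L^3$ symmetric matrices modulo $L$. All the terms have the same inner product with $G$. Taking $L=p^{2j}$, we get
$$
u^{2j}=p^{2jk}\langle G|t_j,G\rangle,\qquad t_j=\diag(p^{-j},p^{-j},p^j,p^j).
$$
After adelization, $\langle G|t_j,G\rangle$ is a matrix coefficient of $\Sp_4(\Q_p)$ on $L^2_{\rm cusp}(\Sp_4(\Q)\backslash\Sp_4(\A))$. By strong approximation this representation has no non-zero invariant vector. For a smooth vector $v$ in any such unitary representation, Oh's theorem \cite[Theorem 1.1]{Oh02}, applied to the two positive long roots, gives $\langle t_j^{\pm1}v,v\rangle\ll_v(j+1)^2p^{-2j}$. Letting $j\to\infty$ yields $|u|\le p^{k-1}$.
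\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DK}]
Write $T=LT'$, where $L\mid N^\infty$ and the content of $T'$ is coprime to $N$. Then $a(T)$ is the $T'$-th coefficient of $U(L)F$. By Lemmas \ref{l:coprime} and \ref{l:U},
\[
|a(T)|\ll_{k,N,\eps}\|F\|\,L^{k-1+\eps}(\det T')^{\frac{k-1}2+\eps}\le\|F\|\,(\det T)^{\frac{k-1}2+\eps}.\qedhere
\]
\end{proof}

\end{document}
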